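# Photon-counting phase stabilization at the quantum limit for any noise spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fibre interferometers can be locked by counting single photons, but existing locks correct only noise that is much slower than the count rate, and their optimality rests on linearized models. Here we prove that, for every stationary Gaussian noise spectrum $S$, a Bayesian lock collecting Fisher information at rate $F$ leaves a phase variance $\varepsilon+O(\varepsilon^{4/3})$, where $\varepsilon=F^{-1}\int\ln(1+FS)\,df$. The remainder is uniform over all spectra, and fringe ambiguities and cycle slips are included. The lock therefore reaches the quantum limit even for noise that spans many fringes and oscillates many times between detections. A variant keeps the visibility above $1-8\varepsilon$ for noise of any statistics and extends to networks. For example, $10^4$ counts per second hold the visibility above 97% against a narrow 10 rad vibration at 100 kHz, where any lock that keeps its modulator fixed between counts stays below 30%.

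---

Single-photon interference in optical fibre requires active phase control, usually provided by an auxiliary laser [1,2]. Yanikgonul *et al.* [3] showed that photon counts alone are enough. Using 24 ms counting windows against noise below about 1 Hz, they reached 0.07 rad and operated a dissipative single-photon switch. Hacker *et al.* [4] then corrected the phase after every detection, and Jabir *et al.* [5] extended faint-light locking to a 120 km link. Recently, Liu *et al.* [6] reached the shot-noise limit for a diffusing phase with a Bayesian estimator. These methods need the phase to stay nearly constant over many detections. Reference [4] concludes that a lock running on kilohertz count rates cannot cancel kilohertz acoustic noise.

In this letter, we remove that restriction. A single spectral integral determines the best possible lock, whatever the frequency or amplitude of the noise, and two detectors and a phase modulator attain it. The work is theoretical, and we report no experiment or simulation.

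The integral itself is classical: it is the Yovits–Jackson error of a linear filter [7]. It appears in the theory of homodyne phase-locked loops once the fringe is linearized [8,9], and as a lower bound for all quantum strategies with loss in the work of Roda-Salichs *et al.* [10], which builds on [11]. Linearization, however, presupposes that the loop is already on the correct fringe. Rigorous high-signal asymptotics exist for a fixed diffusion model [12], and predictive unwrapping works when earlier samples have been unwrapped correctly [13]. Random sampling avoids aliasing [14], and photon time tags have been used to measure vibration tones after the fact [15]. What is new here, to our knowledge, is a proof that the limit is attained causally in the full periodic problem, uniformly over spectra.

We first define the lock and state its performance. Next, we prove the result and compare it with the quantum limits. We close with a bound for non-Gaussian noise and networks, and apply it to a single-photon switch exposed to fast vibration.

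Let the uncorrected phase between the interferometer arms be a zero-mean stationary Gaussian process $\phi(t)$, with covariance $K(\tau)$ and integrable two-sided spectral density $S(f)$. Probes cross the interferometer at recorded times $t_1<t_2<\dots$, which form a Poisson process of rate $R$ independent of $\phi$. Using the outcomes obtained before time $t$, a controller sets the modulator to $u(t)$. The residual phase is $x(t)=\phi(t)-u(t)$, reduced to $(-\pi,\pi]$. Signal photons, interleaved with the probes, see $x$ plus any chosen set point. We neglect modulator delay and detector dead time.

The lock starts at $t=0$, knowing only the statistics of $\phi$. Brackets $\langle\cdot\rangle$ denote an expectation averaged over $0\le t\le T$, and inequalities between such averages hold up to terms that vanish as $T\to\infty$. The figures of merit are the variance $\sigma^2=\langle x^2\rangle$ and the visibility $V=\langle\cos x\rangle\ge1-\sigma^2/2$. For functions of $\phi$ and of earlier outcomes, Poisson arrivals make the time average equal to the average per probe, $(RT)^{-1}\mathbb E\sum_j$. We use the same brackets for both.

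A probe returns one of finitely many outcomes $y$ with probability $p_x(y)$. We call it *regular* if:

- $p_x(y)$ is smooth, $2\pi$-periodic and strictly positive;
- the distribution $p_x$ determines $x$ modulo $2\pi$;
- the Fisher information $J(x)=\sum_y(\partial_xp_x)^2/p_x$ never vanishes.

We bias the probes so that $J$ takes its maximum, $\gamma$, at $x=0$. The basic example is a detected photon in a Mach–Zehnder interferometer of contrast $v<1$. It is analysed at mid-fringe, except for a random fraction $q\in(0,1)$ of photons that are given an extra $\pi/2$ shift. Before biasing, the four outcomes have probabilities

$$
\tfrac{1-q}{2}\,(1\pm v\sin x),\qquad \tfrac q2\,(1\pm v\cos x), \tag{1}
$$

so this probe is regular and $\gamma\ge(1-q)v^2$.

The lock follows the posterior mean phasor,

$$
u(t)=\arg m(t),\qquad m(t)=\mathbb E\big[e^{i\phi(t)}\,\big|\,\text{outcomes before }t\big], \tag{2}
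$$

with $u$ arbitrary if $m=0$. The posterior is the Gaussian prior weighted by $\prod_jp_{\phi(t_j)-u(t_j)}(y_j)$. The modulator thus keeps moving along the predicted waveform between detections. Define

$$
\varepsilon=\varepsilon(F)=\frac1F\int_{-\infty}^{\infty}\ln\big[1+FS(f)\big]\,df,\qquad F=\gamma R. \tag{3}
$$

Our main result is that, **for every regular probe, there is a constant $C$ such that for all spectra $S$ and all rates $R$ the lock (2) satisfies**

$$
\frac{\varepsilon}{1+\varepsilon}\;\le\;\sigma^2\;\le\;\varepsilon+C\varepsilon^{4/3}. \tag{4}
$$

The lower bound holds for every controller. The upper bound is the new statement. Equation (3) is unchanged when a spectral line is moved to any unoccupied frequency, and it depends only logarithmically on the strength of the line. Below, $c$ and $C$ denote positive constants that depend only on the probe, and $D(\cdot\|\cdot)$ is the relative entropy.

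The proof uses standard facts about the linear problem, in which $\phi$ is observed on $[0,t]$ in white noise of intensity $1/F$. Let $P(t)$ be the error variance of the best estimate of $\phi(t)$, and let $K_T$ be the covariance operator on $[0,T]$. Duncan's identity [16] and the formula for the Gaussian information rate [17] give

$$
F\int_0^TP(t)\,dt=\ln\det(1+FK_T)=T\,[F\varepsilon+o(1)]. \tag{5}
$$

Since $P$ is non-increasing, it decreases to $\varepsilon$.

For fixed $t$, let $g(s)$ be the covariance of the estimation error with $\phi(s)$. The error is uncorrelated with the record, so the filter kernel is $Fg$. The part of the error that comes from the signal is $\xi=\phi(t)-F\int_0^tg(s)\phi(s)\,ds$. For $0\le s\le t$,

$$
\begin{aligned}
&\operatorname{Cov}[\xi,\phi(s)]=g(s),\qquad g(t)=P(t),\\
&\operatorname{Var}\xi+F\!\int_0^t\!g^2ds=P(t),\qquad |g(s)|\le P(t/2).
\end{aligned} \tag{6}
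$$

For the last inequality, note that $g(s)$ is the posterior covariance of $\phi(s)$ and $\phi(t)$. Each of these has a record of length at least $t/2$ on one side, and the law of $\phi$ is invariant under time reversal. Both posterior variances are therefore at most $P(t/2)$.

The lower bound is a periodic form of the van Trees inequality [18]. Let $\Lambda$ be the derivative of the log-likelihood of the record up to time $t$ when $\phi$ is displaced in the direction $g$. Then

$$
\mathbb E\Lambda^2\le F\int_0^tg^2\,ds, \tag{7}
$$

because the contributions of successive probes are martingale differences with variances at most $\gamma g(t_j)^2$. As $\mathbb E[\Lambda|\phi]=0$, Eqs. (6,7) give $\mathbb E(\xi-\Lambda)^2\le P(t)$. For any integer $k\ge1$, Gaussian integration by parts gives

$$
\mathbb E[(\xi-\Lambda)\sin kx(t)]=kP(t)\,\mathbb E\cos kx(t).
$$

Put $h(x)=k^{-2}\sin^2kx$, so that $h\le\min(x^2,k^{-2})$. By the Cauchy–Schwarz inequality, $\mathbb Eh\ge P(t)(\mathbb E\cos kx)^2\ge\varepsilon(1-k^2\mathbb Ex^2)$. Hence

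$$
\langle h\rangle\ge\varepsilon\,(1-k^2\sigma^2). \tag{8}
$$

Taking $k=1$ proves the lower bound in Eq. (4) for any scheme that obeys Eq. (7).

For the upper bound we may assume that $\varepsilon$ is small, since $\sigma^2\le\pi^2$. We never attempt to unwrap the phase. We show instead that the record can contain only a limited amount of information, whereas each probe of a badly locked interferometer would reveal a lot. Let $I_j$ be the mutual information between $\phi_j=\phi(t_j)$ and $y_j$, evaluated in the posterior given the earlier outcomes. The first task is to prove

$$
\langle I_j\rangle\le\frac{\gamma\varepsilon}{2}+C\varepsilon^{3/2}. \tag{9}
$$

Fix the $n$ probe times in $[0,T]$. By the chain rule, $\sum_j\mathbb EI_j=I(\phi;y_1,\dots,y_n)$. We compare the outcomes with fictitious linear readings $G_j=\phi_j+Z_j$, where the $Z_j$ are independent centred Gaussians of variance $1/\gamma$. Let $P_j$ be the variance of $\phi_j$ given the *later* readings $G_{j+1},\dots,G_n$, and let $\mathsf K$ be the covariance matrix of $\phi_1,\dots,\phi_n$. Then

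$$
2I(\phi;G_1,\dots,G_n)=\sum_j\ln(1+\gamma P_j)=\ln\det(1+\gamma\mathsf K).
$$

Regard each $\phi(t)$ as a vector $e_t$ in the Hilbert space of square-integrable random variables. The matrix $\mathsf K$ has the same nonzero eigenvalues as $\sum_je_{t_j}e_{t_j}^{\mathsf T}$. The mean of this operator over the Poisson times is $R\int_0^Te_te_t^{\mathsf T}dt$, which has the nonzero eigenvalues of $RK_T$. Concavity of $\ln\det$ and Eq. (5) give

$$
\mathbb E\ln\det(1+\gamma\mathsf K)\le\ln\det(1+FK_T),\qquad
\langle\ln(1+\gamma P_j)\rangle\le\gamma\varepsilon. \tag{10}
$$

Now replace the readings by real outcomes one at a time, a device familiar from the comparison of channels [19]. With $W_j=(y_1,\dots,y_{j-1},G_{j+1},\dots,G_n)$, the sum telescopes:

$$
I(\phi;y_1,\dots,y_n)-I(\phi;G_1,\dots,G_n)=\sum_j\big[I(\phi_j;y_j|W_j)-I(\phi_j;G_j|W_j)\big]. \tag{11}
$$

Here we used that $y_j$ and $G_j$ are independent of the rest of the trajectory given $\phi_j$ and $W_j$. The order of replacement matters. The real past fixes the modulator setting, so feedback is allowed. The fictitious future locates $\phi_j$ on the real line, so no fringe ambiguity arises.

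Let $\mu_r$ be the $r$th absolute central moment of $\phi_j$ given a value of $W_j$. Taylor's theorem gives $D(p_{x+\delta}\|p_x)\le\gamma\delta^2/2+C|\delta|^3$ for all real $x$ and $\delta$. Mutual information is at most the mean relative entropy to any fixed output distribution. Choosing the distribution at the conditional mean of $\phi_j$ shows that $y_j$ carries at most $\gamma\mu_2/2+C\mu_3$.

For a Gaussian reading $G$ with noise variance $1/s$, it is known [20] that

$$
\frac{dI}{ds}=\tfrac12\,\mathbb E\operatorname{Var}(\phi_j|G),\qquad
\frac{d}{ds}\,\mathbb E\operatorname{Var}(\phi_j|G)=-\mathbb E\big[\operatorname{Var}(\phi_j|G)^2\big].
$$

The last quantity is at least $-\mu_4$, so $G_j$ carries at least $\gamma\mu_2/2-\gamma^2\mu_4/4$. The terms in $\mu_2$ therefore cancel in Eq. (11).

Since $W_j$ contains the later readings, $\mathbb E\mu_r$ is at most $2^r$ times the $r$th absolute moment of a centred Gaussian of variance $P_j$. If $P_j\le1$, the $j$th term of Eq. (11) is thus at most $CP_j^{3/2}$. If $P_j>1$, it is at most the logarithm of the number of outcomes. Together with Eq. (10), this gives

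$$
\langle I_j\rangle\le\frac{\gamma\varepsilon}{2}+C\big\langle\min(P_j,1)^{3/2}\big\rangle. \tag{12}
$$

To bound the last term, we show that $P_j$ concentrates near $\varepsilon$. For a probe at time $t$, take the time-reversed versions of $\xi$ and $g$ on $[t,T]$, and write $P=P(T-t)\ge\varepsilon$. The variable $\xi-\gamma\sum_{i>j}g(t_i)Z_i$ is uncorrelated with every later reading. Its covariance with $\phi_j$ is $P$, and its variance is

$$
A=\operatorname{Var}\xi+\gamma\sum_{i>j}g(t_i)^2 .
$$

The Cauchy–Schwarz inequality gives $P_j\ge P^2/A\ge2P-A$, so $(\varepsilon-P_j)_+\le|A-P|$. The later probe times are again Poisson, and Eq. (6) gives

$$
\mathbb EA=P,\qquad \operatorname{Var}A=\gamma^2R\!\int\! g^4ds\le\gamma\,P\,P\big(\tfrac{T-t}{2}\big)^2 .
$$

Consequently $\langle(\varepsilon-P_j)_+\rangle\le\sqrt\gamma\,\varepsilon^{3/2}$.

Let $\lambda(z)=\gamma^{-1}\ln(1+\gamma z)$. This function is increasing, has slope at most 1, and satisfies $\lambda(\varepsilon)\ge\varepsilon-\gamma\varepsilon^2/2$. Equation (10) says that $\langle\lambda(P_j)\rangle\le\varepsilon$. The upward fluctuations are therefore controlled by the downward ones:

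$$
\big\langle[\lambda(P_j)-\lambda(\varepsilon)]_+\big\rangle\le\tfrac12\gamma\varepsilon^2+\sqrt\gamma\,\varepsilon^{3/2}.
$$

On $[0,1]$ the slope of $\lambda$ is at least $1/(1+\gamma)$, so

$$
\min(P_j,1)^{3/2}\le\varepsilon^{3/2}+\tfrac32(1+\gamma)[\lambda(P_j)-\lambda(\varepsilon)]_+ .
$$

Inserting these two bounds in Eq. (12) proves Eq. (9).

The second task is to bound $I_j$ from below. Write $\mathbb E_j$ for the posterior average just before probe $j$, and put $\bar p=\mathbb E_jp_x$ and $w=\mathbb E_jx^2$. The rule (2) ensures that $\mathbb E_j\sin x=0$ and $\mathbb E_j\cos x=|m|$.

Regularity and compactness of the circle give $\|p_x-p_{x'}\|_2^2\ge c[1-\cos(x-x')]$. Apply Pinsker's inequality, with $x'$ an independent posterior sample:

$$
I_j\ge\tfrac14\,\mathbb E_j\|p_x-p_{x'}\|_2^2\ge c\,(1-|m|^2)\ge c\,w, \tag{13}
$$

where $c$ has been adjusted at each step. Equations (9,13) already show that $\sigma^2\le C\varepsilon$, so the lock is acquired for every spectrum with small $\varepsilon$.

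The sharp constant needs a finer estimate. Since $p_x-p_0-(\partial_xp_x)|_{x=0}\sin x=O(x^2)$, we have $\bar p-p_0=O(w)$. Hence

$$
I_j=\mathbb E_jD(p_x\|p_0)-D(\bar p\|p_0)\ge\mathbb E_jD(p_x\|p_0)-Cw^2. \tag{14}
$$

Also, $D(p_x\|p_0)$ is at least $\gamma x^2/2-C|x|^3$ and at least $cx^2$. Fix a constant $L$ such that $L^2\ge\gamma/c$, both for this $c$ and for that of Eq. (13). For all sufficiently large $k$,

$$
D(p_x\|p_0)\ge\frac\gamma2\Big(1-\frac Ck\Big)h+c\,(x^2-h). \tag{15}
$$

For $|x|\le L/k$ this follows from the cubic estimate. For $|x|>L/k$ it follows from the quadratic one, because then $h\le x^2/L^2$.

We split the posteriors in the same way. If $w\le L^2/k^2$, the last term of Eq. (14) is at most $Ck^{-2}[\mathbb E_jh+\mathbb E_j(x^2-h)]$, which can be absorbed into the average of Eq. (15). If $w>L^2/k^2$, then $\mathbb E_jh\le w/L^2$, and Eq. (13) gives $I_j\ge(\gamma/2)\mathbb E_jh+cw/2$. Averaging over both cases and using Eq. (9), we obtain

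$$
\frac\gamma2\Big(1-\frac Ck\Big)\langle h\rangle+c\,\big(\sigma^2-\langle h\rangle\big)\le\frac{\gamma\varepsilon}2+C\varepsilon^{3/2}. \tag{16}
$$

Choose $k=\lceil\varepsilon^{-1/3}\rceil$. Since $\sigma^2\ge\langle h\rangle$, Eq. (16) gives $\langle h\rangle\le\varepsilon+C\varepsilon^{4/3}$. Equation (8), with $\sigma^2\le C\varepsilon$, gives $\langle h\rangle\ge\varepsilon-C\varepsilon^{4/3}$. Substituting this back into Eq. (16) leaves $\sigma^2-\langle h\rangle\le C\varepsilon^{4/3}$, which completes the proof of Eq. (4). Physically, the unavoidable small fluctuations account for almost all the available information, so large excursions must be rare.

Next, we compare the lock with the quantum limits. A photon shared equally between the arms with contrast $v$ has quantum Fisher information $v^2$. This quantity is additive and bounds the Fisher information of every measurement [21]. Any joint measurement on the photons, even with a quantum memory, therefore obeys Eq. (7) with $F=v^2R$, and hence the lower bound in Eq. (4).

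The probe (1) approaches this $F$ as $q\to0$. For $v=1$, it is made regular by flipping each outcome with a small probability. Moreover, $\varepsilon(F')\le(F/F')\,\varepsilon(F)$ whenever $F'\le F$. It follows that for every $\delta>0$ there is an $\varepsilon_0(\delta,v)>0$ such that **photon counting comes within a factor $1+\delta$ of the best joint measurement for all spectra with $\varepsilon(v^2R)\le\varepsilon_0$.** For $S=D_\phi/(\kappa^2+4\pi^2f^2)$, Eq. (3) gives $\varepsilon=(\sqrt{\kappa^2+D_\phi F}-\kappa)/F$. Its limit as $\kappa\to0$ is the shot-noise law $\sqrt{D_\phi/F}$ of [6].

Equation (4) also reaches below shot noise. Suppose that a mean flux of at most $\mathcal N$ crosses the noisy arm, and that a fraction $\eta<1$ is detected. Reference [10] (Theorem 1 and Table 1) bounds the Fisher information of every causal quantum strategy, giving Eq. (7) with $F_Q=4\eta\mathcal N/(1-\eta)$.

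A pulse of amplitude $\alpha$ and squeezing $r$ contains $\alpha^2+\sinh^2r$ photons. Homodyne readout against a bright reference arm yields Fisher information at least $4\eta\alpha^2/(1-\eta+\eta e^{-2r})$ [22]. Bin the readout into finitely many fine intervals, and replace a small fraction of the pulses by the probe (1). The resulting probe is regular, and $\gamma R/F_Q$ can be made arbitrarily close to 1 by taking $r$ and then $\alpha$ large. The bound of [10] is thus attained within any factor $1+\delta$ by the periodic measurement, for all spectra with $\varepsilon(F_Q)\le\varepsilon_0(\delta,\eta)$.

Real fibre noise need not be Gaussian, and its spectrum may be known only through an upper bound. For this case we give a guarantee with an explicit constant. Analyse each photon at an independent, uniformly random modulator phase $\theta_j$, so that the two detectors click with probabilities $[1\pm v\sin(\phi_j-\theta_j)]/2$, where $0<v\le1$. Compute Eq. (2) as if the noise were Gaussian with spectrum $S$. **For every zero-mean stationary noise whose spectral density is at most $S$, whatever its statistics,**

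$$
V\ge1-8\,\varepsilon(v^2R). \tag{17}
$$

To prove this, fix the probe times and the actual trajectory. Let $\mathcal P_\phi$ be the law of the record and $\mathcal Q$ the law predicted by the Gaussian model. The first Fourier coefficient of $\ln(1+v\cos a)$ gives the relative entropy of one photon's record under two phases that differ by $\delta$:

$$
\big(1-\sqrt{1-v^2}\big)(1-\cos\delta)\le v^2\delta^2/2 .
$$

We now follow the regret argument for Gaussian process regression [23]. For any law $\nu$ of a trial vector $\phi'$, Jensen's inequality gives

$$
D(\mathcal P_\phi\|\mathcal Q)\le D(\nu\|\text{prior})+\frac{v^2}{2}\,\mathbb E_\nu\sum_j(\phi_j-\phi'_j)^2 .
$$

The minimum over $\nu$ is minus the logarithm of a Gaussian integral, so

$$
D(\mathcal P_\phi\|\mathcal Q)\le\tfrac12\ln\det(1+v^2\mathsf K)+\tfrac{v^2}{2}\,\phi^{\mathsf T}(1+v^2\mathsf K)^{-1}\phi. \tag{18}
$$

The covariance of the actual noise is at most $\mathsf K$, and $z/(1+z)\le\ln(1+z)$. The mean of the second term is therefore no larger than the first. By Eqs. (5,10) with $\gamma=v^2$, the mean of Eq. (18) is at most $RT[v^2\varepsilon+o(1)]$.

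On the other hand, the chain rule writes $D(\mathcal P_\phi\|\mathcal Q)$ as a sum over photons. Pinsker's inequality, averaged over $\theta_j$, bounds each term from below by $(v^2/4)\,|e^{i\phi_j}-m(t_j)|^2$. The squared distance here is at least $\sin^2x$ if $\cos x\ge0$, and at least 1 otherwise. In both cases it is at least $(1-\cos x)/2$. Hence $v^2(1-V)/8\le v^2\varepsilon$, which is Eq. (17).

The same proof applies to a network of $M$ interferometers, each counting at rate $R$, whose noise has a spectral matrix bounded by $\mathbf S(f)$. The vector $\phi$ then lists the phases sampled by all photons, and Eq. (5) is used in its matrix form [17]. With $F=v^2R$, the mean visibility obeys

$$
1-\overline V\le\frac{8}{MF}\int\ln\det\big[1+F\mathbf S(f)\big]\,df. \tag{19}
$$

Suppose that independent vibration sources with spectra $S_a$ drive the network through known couplings of modulus at most 1. Hadamard's inequality then bounds the right-hand side by $8\sum_a\varepsilon_a(MF)$, where $\varepsilon_a$ is Eq. (3) for $S_a$. Only the total count rate enters, however many interferometers share it.

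Lastly, consider the dissipative switch of [3]. An ideal coherent absorber transmits a photon with probability $(1\mp\cos x)/2$ at its two set points, so the switching visibility equals $V$. Let the noise be a Gaussian vibration of rms amplitude $a=10$ rad, with a flat spectrum in a band of width $B=1$ Hz around $f_0=100$ kHz. Let the reference photons be counted on a beamsplitter with $v=1$ at $R=10^4$ s$^{-1}$, which is one photon per ten periods. Then

$$
\varepsilon=\frac{2B}{R}\ln\Big(1+\frac{Ra^2}{2B}\Big)\approx2.6\times10^{-3},
$$

and Eq. (17) guarantees $V>0.97$. The same guarantee holds for any higher $f_0$.

In contrast, take any lock that holds $u$ fixed between detections, as in [3,4]. Each gap between detections contributes at most $|\int e^{i\phi}dt|$ to the time integral of $\cos x$. The gaps occur at rate $R$, are exponentially distributed and are independent of $\phi$. The Cauchy–Schwarz inequality then gives

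$$
V^2\le2R\int_0^\infty e^{-R\tau+K(\tau)-K(0)}\,d\tau, \tag{20}
$$

whatever estimator is used. In our example, $K(\tau)\le a^2\max(0,\cos2\pi f_0\tau)$ for $\tau<1/B$, and later times contribute at most $2e^{-R/B}$. The mean of $e^{a^2[\max(0,\cos)-1]}$ over one period is at most $e^{-a^2}[\mathrm I_0(a^2)+1]<0.04$, where $\mathrm I_0$ is the modified Bessel function. Summing over periods gives $V^2<0.08\,(1+R/f_0)$, so $V<0.3$.

In summary, the residual phase of a photon-counting lock is set by the information rate of the noise, Eq. (3), and not by its highest frequency. A Bayesian lock attains the quantum limit to leading order, uniformly over spectra and without any assumption that the fringe is tracked correctly. The bounds are long-time averages, and the constant in Eq. (4) has not been evaluated. The modulator must be fast enough to reproduce the noise, and we do not claim that Eq. (2) can be computed efficiently for every spectrum. For a few Lorentzian resonances, it reduces to a nonlinear filter with two state variables per resonance. Such a filter would extend stabilization by single-photon counting to narrow acoustic and mechanical lines without additional light.
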